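\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\Distr}{\mathrm{Distr}}
\newcommand{\trdeg}{\mathrm{tr.deg}}

\begin{document}

\title{Explicit neighborhoods of curves with finitely many foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falla Luza and Rosas proved that a connected projective curve $C\subset\Pp^n$, $n\geq2$, can be embedded in an $n$-dimensional complex manifold having any prescribed number $\ell\leq n$ of codimension one foliations, and no other codimension one distribution. We give a short proof of this theorem, including its assertions on germs and normal bundles, and of the companion result on meromorphic functions. The manifold is the union of two open sets glued by an elementary formula, and its distributions are determined by the two identities $\sin(u+2\pi)=\sin(\pi-u)=\sin u$.
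\end{abstract}

\maketitle

\section*{Introduction}

A neighborhood of a compact curve in a complex manifold may carry very few analytic objects, even when the normal bundle is positive. Falla Luza and Loray \cite{FL} found rational curves of any positive self-intersection in surfaces without foliations. Together with Pereira \cite{FLP}, they obtained examples without foliations in every dimension $\geq 2$, as local leaf spaces. Lvovski \cite{Lv} and Falla Luza, Loray and Sad \cite{FLS} built non-algebraizable surfaces by attaching exceptional curves to a neighborhood of a plane curve and blowing them down. Recently, Falla Luza and Rosas \cite{FR} used this last operation to prescribe the exact number of foliations near a projective curve. The purpose of this paper is to give a simpler proof of their theorem.

We keep the terminology of \cite{FR}. Distributions have codimension one and may be singular. Thus a \emph{distribution} on a complex manifold $S$ is given by non zero meromorphic $1$-forms $\omega$ on connected open sets covering $S$, any two of them being proportional on their common domain. Clearing denominators and common factors, one can always take the forms holomorphic, with zeros in codimension at least two. A \emph{foliation} is a distribution satisfying $\omega\wedge d\omega=0$. The sets of distributions, foliations and meromorphic functions on $S$ are written $\Distr(S)$, $\Fol(S)$ and $\MM(S)$. When $S$ is connected, equality and integrability of distributions can be tested on any non empty open subset, by the identity theorem. Finally, a curve $\widehat C\subset S$ is an \emph{embedded copy} of $C\subset \Pp^n$ if some biholomorphism $C\to\widehat C$ extends, near each point of $C$, to a local isomorphism between the pairs $(\Pp^n,C)$ and $(S,\widehat C)$.

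\begin{THM}[Falla Luza--Rosas]\label{thm:A}
Let $n\geq2$ and $0\leq\ell\leq n$. Every connected projective curve $C\subset\Pp^n$, singular or not, has an embedded copy $\widehat C$ in a connected $n$-dimensional complex manifold $S$ with the following properties.
\begin{enumerate}[(1)]
\item $\Distr(S)=\Fol(S)$, and this set has exactly $\ell$ elements $\FF_1,\dots,\FF_\ell$.
\item If $S'\subset S$ is any connected open neighborhood of $\widehat C$, then restriction gives bijections $\Fol(S)\to\Fol(S')$ and $\Distr(S)\to\Distr(S')$.
\item When $C$ is smooth, of degree $d$ and genus $g$, there is a point $p\in C$ such that $N_{\widehat C|S}\simeq N_{C|\Pp^n}\otimes\OO_C(p)$. Hence
$$\deg N_{\widehat C|S}=\deg N_{C|\Pp^n}+n-1=(n+1)d+2g+n-3,$$
and $\widehat C\cdot\widehat C=d^2+1$ if $n=2$.
\end{enumerate}
\end{THM}

Here is the idea of the proof. Take local coordinates $w_1,\dots,w_n$ at a smooth point of $C$, in which $C$ is the first axis. From a neighborhood of $C$ we remove the transversal $\{w_1=0\}$, and we attach an open subset of $\CC^n$ in its place by the map
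$$z=(w_1,\ w_1\arcsin w_2,\ \dots,\ w_1\arcsin w_n).$$
In the blow-up coordinates $u_1=z_1$, $u_j=z_j/z_1$, this means $w_j=\sin u_j$ for $j\geq2$. A distribution near the new curve is defined by a rational form on $\Pp^n$, so it is single-valued in $w$ and inherits the symmetries of the sine. It is also defined at $z=0$, so its slopes are rational in $u_2,\dots,u_n$ to every order in $u_1$. The translations $u_j\mapsto u_j+2\pi$ then make the slopes independent of these variables, and the reflections $u_j\mapsto\pi-u_j$ make them vanish. Only the coordinate foliations $\{dw_i=0\}$ can remain, and a one-line choice of the $w_i$ makes exactly $\ell$ of them algebraic.

The same argument computes the meromorphic functions, and so recovers the second theorem of \cite{FR}.

\begin{THM}[Falla Luza--Rosas]\label{thm:B}
The manifolds of Theorem \ref{thm:A} can be constructed so that the following holds.
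\begin{enumerate}[(1)]
\item For $\ell=0$, one has $\MM(S)=\CC$.
\item For each $\ell\geq1$, one has, at will, $\MM(S)=\CC$ or $\MM(S)=\CC(f)$, with $f$ a non-constant first integral of $\FF_1$. No $\FF_i$ with $i\geq2$ has a non-constant meromorphic first integral.
\item Restriction $\MM(S)\to\MM(S')$ is an isomorphism for every connected open neighborhood $S'$ of $\widehat C$. Thus (1) and (2) remain true on $S'$, and $\trdeg_\CC\MM(S')\leq1$.
\end{enumerate}
\end{THM}

Let us say what we borrow. The plan of first excluding all but the coordinate foliations, and then selecting among these by the choice of the chart, is that of \cite{FR}. Our gluing is the operation of attaching and contracting an exceptional divisor used in \cite{Lv,FLS,FR}, written as a single change of coordinates. Exponential gluing maps, among them $(x,y)\mapsto(xe^y,y)$, were used in \cite[Section 3]{FLS} to eliminate meromorphic functions on surfaces; Lemma \ref{lem:periodic} and our choices of charts are in the same spirit.

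The new ingredient is the sine, which folds the whole real line into a bounded chart, and whose reflections eliminate distributions. With it we do not need the two constructions on which the proof in \cite{FR} rests: the boundary analysis of the Riemann map of a Jordan domain without $C^1$ boundary arcs, and the inextensible foliations obtained by iterating a covering of the punctured disc. Serre vanishing, Jouanolou's foliation and the extension of objects through the contracted point are not used either. The only non-elementary result we quote is the classical one, also used in \cite{FR}, that meromorphic functions near a connected projective curve are rational (Theorem \ref{thm:rossi}).

Section \ref{sec:local} contains the local argument with the sine. In Section \ref{sec:gluing} we associate a manifold to a chart and find all its distributions and meromorphic functions. Theorems \ref{thm:A} and \ref{thm:B} follow by choosing the chart, in Sections \ref{sec:proofA} and \ref{sec:functions} respectively.

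\section{Local constructions}\label{sec:local}

Write $\Dd_r=\{|t|<r\}\subset\CC$ and $\Dd=\Dd_1$, and let $\arcsin:\Dd\to\CC$ be the branch vanishing at $0$. Our gluing map is
$$\phi:\Dd^n\to\Dd\times\CC^{n-1},\qquad z=\phi(w)=(w_1,\ w_1\arcsin w_2,\ \dots,\ w_1\arcsin w_n).$$
To study it, consider on $W=\Dd\times\{t\in\CC:|\mathrm{Im}\,t|<1\}^{n-1}$ the maps
$$h(u)=(u_1,\sin u_2,\dots,\sin u_n),\qquad \beta(u)=(u_1,u_1u_2,\dots,u_1u_n).$$
We have $\phi\circ h=\beta$ near the origin. Moreover $h(W)\subset\Dd_2^n$, because $|\sin t|\leq\cosh(\mathrm{Im}\,t)$ and $\cosh1<2$. All three maps are local biholomorphisms on dense open sets, so meromorphic functions and forms can be pulled back by them.

\begin{lemma}\label{lem:periodic}
Let $H\in\MM(W)$ be $2\pi$-periodic in each of $u_2,\dots,u_n$. Suppose that $H=G\circ\beta$ near $0$, for some meromorphic germ $G$ at $0\in\CC^n$. Then $H$ depends only on $u_1$.
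\end{lemma}

\begin{proof}
The map $\beta$ sends the connected set $L=\{0\}\times\mathbb{R}^{n-1}\subset W$ to the origin. Hence $G\circ\beta$ is meromorphic on a connected neighborhood of $L$ in $W$, and equals $H$ there.

Put $u'=(u_2,\dots,u_n)$ and write $G=P/Q$, where $P$ and $Q$ are holomorphic germs with homogeneous parts $P_k$ and $Q_k$. Division of power series in $u_1$ gives
$$H=\frac{\sum_k P_k(1,u')\,u_1^k}{\sum_k Q_k(1,u')\,u_1^k}=\sum_{k\geq k_0}r_k(u')\,u_1^k,\qquad r_k\in\CC(u').$$
If $q(u')$ is the first non zero polynomial among the $Q_k(1,u')$, this expansion is valid near every point $(0,a)\in L$ with $q(a)\neq0$. Since a non zero polynomial cannot vanish on all of $\mathbb{R}^{n-1}$, we can choose $a$ so that $q$ vanishes neither at $a$ nor at its translates by $2\pi$ in the $n-1$ coordinate directions. Comparing the expansions at these points, we see that every $r_k$ is $2\pi$-periodic in each variable. A rational function with this property is constant. Therefore $\partial H/\partial u_j=0$ for $j\geq2$, near $(0,a)$ and hence on $W$.
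\end{proof}

\begin{prop}\label{prop:local}
The map $\phi$ satisfies the following.
\begin{enumerate}[(1)]
\item If $F\in\MM(\Dd_2^n)$ equals $G\circ\phi$ near $0$, for some meromorphic germ $G$ at $0$, then $F$ depends only on $w_1$.
\item Let $\omega=\sum a_i\,dw_i$ be a non zero meromorphic $1$-form on $\Dd_2^n$. If $\omega\wedge\phi^*\eta=0$ near $0$, for some non zero germ of holomorphic $1$-form $\eta$ at $0$, then $\omega=a_i\,dw_i$ for a single index $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{lem:periodic} to $F\circ h$, which equals $G\circ\beta$ near $0$.

(2) Write $\eta=G_1\,dz_1+\sum_{j\geq2}G_j\,d(z_j/z_1)$, with meromorphic germs $G_k$. Near $0$, the non zero forms
$$\beta^*\eta=\sum_k(G_k\circ\beta)\,du_k\qquad\text{and}\qquad h^*\omega=\sum_k b_k\,du_k$$
are proportional; here $b_1=a_1\circ h$ and $b_k=(a_k\circ h)\cos u_k$ for $k\geq2$. Let $i$ be the smallest index with $a_i\not\equiv0$, and let $j>i$. Then $G_i\not\equiv0$, and the periodic function $b_j/b_i\in\MM(W)$ equals $(G_j/G_i)\circ\beta$ near $0$. By Lemma \ref{lem:periodic}, it does not depend on $u_j$. But the reflection $u_j\mapsto\pi-u_j$ of $W$ preserves $b_i$ and changes $b_j$ into $-b_j$. Thus $b_j\equiv0$, that is, $a_j\equiv0$.
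\end{proof}

\section{Construction of the manifolds}\label{sec:gluing}

Let $C\subset\Pp^n$ be a connected projective curve and $p$ a smooth point of $C$. An \emph{adapted chart} is a biholomorphism $w:V\to\Dd_2^n$, defined on an open neighborhood of $p$ in $\Pp^n$, such that $w(p)=0$ and $C\cap V=\{w_2=\dots=w_n=0\}$. We fix one, identify $V$ with $\Dd_2^n$, and consider the subsets
$$B=\Dd^n,\qquad E=B\cap\{w_1=0\},\qquad K=\Big\{|w_1|\leq1,\ \max_{j\geq2}|w_j|=1\Big\}.$$
The compact set $K$ does not meet the connected set $C\cup B$. Let $T$ be the component of $\Pp^n\setminus K$ containing $C\cup B$. We have removed $K$ in order that
\begin{equation}\label{eq:boundary}
|w_1|=1\quad\text{on}\quad T\cap\partial B.
\end{equation}
In particular $E$ is a closed hypersurface of $T$, and $X=T\setminus E$ is open and connected.

Set $Y=\Dd\times\CC^{n-1}$, with coordinates $z$. The map $\phi$ is a biholomorphism from $B\setminus E\subset X$ onto an open subset of $Y\setminus\{z_1=0\}$, with inverse given by $w_1=z_1$ and $w_j=\sin(z_j/z_1)$. We use it to glue $X$ and $Y$:
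$$S:=X\sqcup_\phi Y.$$
Let $\rho:T\to S$ be the map equal to the inclusion on $X$ and to $\phi:B\to Y$ on $B$. It sends $E$ to the point $0\in Y$. We put $\widehat C=\rho(C)$.

\begin{lemma}\label{lem:manifold}
$S$ is a connected complex manifold, and $\widehat C$ is an embedded copy of $C$. If $C$ is smooth, then $N_{\widehat C|S}\simeq N_{C|\Pp^n}\otimes\OO_C(p)$.
\end{lemma}

\begin{proof}
The space $S$ is connected because $X$ and $Y$ are. To see that it is Hausdorff, we check that the graph of the gluing map is closed in $X\times Y$. Suppose that $a_k\in B\setminus E$ tends to $a\in X$ and that $\phi(a_k)$ tends to $b\in Y$. Since $\phi$ preserves the first coordinate, $|w_1(a)|=|z_1(b)|<1$. By \eqref{eq:boundary} we get $a\in B\setminus E$, and then $b=\phi(a)$.

Next, $\widehat C\cap X=C\setminus\{p\}$ and $\widehat C\cap Y=\Dd\times\{0\}$, with $\phi(w_1,0)=(w_1,0)$. So $\rho:C\to\widehat C$ is a bijection. It is induced by the open embedding $X\subset S$ away from $p$, and by the open embedding $B\to Y$, $z=w$, near $p$. Hence $\widehat C$ is an embedded copy of $C$.

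If $C$ is smooth, $d\rho$ induces a morphism $N_{C|\Pp^n}\to N_{\widehat C|S}$, which is invertible away from $p$. Along $C\cap B$ it sends the class of $\partial/\partial w_j$ to that of $w_1\,\partial/\partial z_j$, for $j\geq2$. It is therefore an isomorphism onto the subsheaf $N_{\widehat C|S}\otimes\OO_C(-p)$.
\end{proof}

We shall use the following classical extension theorem, \cite[Theorem 3.1]{Ros}. Its formal version is due to Hironaka and Matsumura \cite[Theorem 3.3]{HM}; see also \cite[Section 2]{FLP}.

\begin{thm}[Rossi, Hironaka--Matsumura]\label{thm:rossi}
Let $U\subset\Pp^n$, $n\geq2$, be a connected open set containing a connected projective curve. Then every meromorphic function on $U$ is the restriction of a rational function.
\end{thm}

It follows that every distribution on $U$ is defined by a rational $1$-form. Indeed, write its local defining forms as $\sum c_j\,dx_j$, with $x_1,\dots,x_n$ affine coordinates and $c_j$ meromorphic, and fix $i$ with $c_i\not\equiv0$. The ratios $c_j/c_i$ do not depend on the local form. They are thus meromorphic on $U$, hence rational, and $\sum(c_j/c_i)\,dx_j$ is the required form.

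Two algebraic objects are attached to the chart. The first is the set $I$ of indices $i$ for which $dw_i$ is proportional on $V$ to a non zero rational $1$-form $\omega_i$. The second is the field $\RR$ of rational functions whose restriction to $V$ depends only on $w_1$.

\begin{thm}\label{thm:classification}
There are foliations $\FF_i$ on $S$, indexed by $i\in I$, such that for every connected open neighborhood $S'\subset S$ of $\widehat C$:
\begin{enumerate}[(1)]
\item the foliations $\FF_i|_{S'}$ are pairwise distinct, and they are the only distributions on $S'$;
\item pull-back by $\rho$ near $C$ gives an isomorphism $\MM(S')\to\RR$.
\end{enumerate}
\end{thm}

\begin{proof}
For $i\in I$, define $\FF_i$ on $X$ by $\omega_i$, and on $Y$ by $dz_1$ if $i=1$ and by $d(z_i/z_1)$ if $i\geq2$. The definitions agree on the overlap, since $z_1=w_1$ and $z_i/z_1=\arcsin w_i$ there. The distributions $\FF_i$ are integrable on $Y$, hence on $S$, and their germs at $0\in Y$ are pairwise distinct. Let $U$ be the component of $\rho^{-1}(S')$ containing $C$.

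(1) Let $\DD\in\Distr(S')$, and let $\eta$ be a holomorphic form defining $\DD$ near $0\in Y$. The distribution $\rho^*\DD$ is defined on $U$ by a rational form $\omega$. This form is meromorphic on the whole of $V$, however small $S'$ may be, and $\omega\wedge\phi^*\eta=0$ near $p$. By Proposition \ref{prop:local}(2), $\omega$ is proportional to some $dw_i$. Then $i\in I$, and $\DD$ coincides with $\FF_i$ on the open set $U\setminus E\subset S'$, hence on $S'$.

(2) Let $f\in\MM(S')$. On $U$, the function $f\circ\rho$ is the restriction of a rational function $R$, and $R=f\circ\phi$ near $p$. By Proposition \ref{prop:local}(1), $R\in\RR$. The map $f\mapsto R$ is a homomorphism of fields, hence injective. Conversely, if $R\in\RR$ equals $r(w_1)$ on $V$, then $R$ on $X$ and $r(z_1)$ on $Y$ glue to a meromorphic function on $S$ whose pull-back is $R$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

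It remains to find an adapted chart with $I=\{1,\dots,\ell\}$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix a smooth point $p\in C$, and affine coordinates $x_1,\dots,x_n$ centered at $p$ such that $dx_1$ does not vanish on $T_pC$.

\medskip\noindent
{\it Step 1: the chart.}
By the Jacobian criterion, there are polynomials $v_2,\dots,v_n$ in $x$ which vanish on the affine part of $C$ and have independent differentials at $p$. Together with $v_1=x_1$, they form local coordinates at $p$ in which $C$ is the first axis. Put $v_{n+1}=v_1$ and
\begin{equation}\label{eq:chart}
w_i=\lambda v_i\quad(i\leq\ell),\qquad w_i=\lambda v_i\exp\big(e^{v_{i+1}}\big)\quad(i>\ell),
\end{equation}
where $\lambda>0$. Each $w_i$ is the product of $v_i$ and a unit, so the $w_i$ are again local coordinates in which $C$ is the first axis. For $\lambda$ large they map a small neighborhood $V$ of $p$ biholomorphically onto $\Dd_2^n$, and give an adapted chart.

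\medskip\noindent
{\it Step 2: the set $I$.}
For $i\leq\ell$ the form $dw_i$ is rational, so $i\in I$. For $i>\ell$ it is proportional to
$$dv_i+v_i\,e^{v_{i+1}}\,dv_{i+1}.$$
The forms $dv_1,\dots,dv_n$ are a basis of the rational $1$-forms over $\CC(x_1,\dots,x_n)$, and $dv_i$, $dv_{i+1}$ are distinct members of this basis because $n\geq2$. So $i\in I$ would imply that $e^{v_{i+1}}$ is rational. This is impossible for a non-constant entire function without zeros. Hence $I=\{1,\dots,\ell\}$, which is empty when $\ell=0$.

\medskip\noindent
{\it Step 3: conclusion.}
Let $S$ and $\widehat C$ be associated to this chart as in Section \ref{sec:gluing}. Parts (1) and (2) follow from Theorem \ref{thm:classification}(1), applied to $S$ and to $S'$. The isomorphism in part (3) is given by Lemma \ref{lem:manifold}. As for the degrees, twisting a bundle of rank $n-1$ by $\OO_C(p)$ adds $n-1$ to its degree, and
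$$\deg N_{C|\Pp^n}=\deg T_{\Pp^n}|_C-\deg T_C=(n+1)d+2g-2.$$
For $n=2$ this last number is $C\cdot C=d^2$.
\end{proof}

\section{The field of meromorphic functions}\label{sec:functions}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:classification}(2) identifies both $\MM(S)$ and $\MM(S')$ with $\RR$, compatibly with restriction. It therefore suffices to prove (1) and (2). Part (1) holds because a non-constant meromorphic function defines a foliation.

Let $\ell\geq1$. In the chart \eqref{eq:chart} we have $w_1=\lambda x_1$, so $\RR=\CC(x_1)$. Thus $\MM(S)=\CC(f)$, where $f$ corresponds to $x_1$. Every non-constant element of this field defines the foliation $\FF_1$, and so is a first integral of no other $\FF_i$.

To obtain $\MM(S)=\CC$, replace the first coordinate in \eqref{eq:chart} by
$$w_1=\lambda x_1e^{x_2}$$
and keep the others. For $\lambda$ large this is still an adapted chart. The set $I$ is unchanged, since $dw_1$ is proportional to $dx_1+x_1dx_2$, so the associated manifold satisfies Theorem \ref{thm:A}. Let $R\in\RR$. Near $p$ we have $R=r(x_1e^{x_2})$ for a meromorphic germ $r$ of one variable. Restricting to the $x_1$-axis shows that $r$ is rational, and the identity then holds on all of $\CC^n$. Hence the rational function $R$ is periodic in $x_2$, and so does not depend on $x_2$. This forces $r$ to be constant, and $\RR=\CC$.
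\end{proof}

\end{document}
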